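\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rl}{\underline{r}}
\newcommand{\ru}{\overline{r}}

\title{Injective subsets of $\ell_\infty^n$ by elimination of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Descombes: a non-empty subset of $\R^n$
with the maximum norm is injective if and only if it is the solution set of a
system
\[
\rl_i(\widehat{x}_i)\leq x_i\leq\ru_i(\widehat{x}_i),\qquad i=1,\ldots,n,
\]
where $\widehat{x}_i$ is $x$ without its $i$-th entry, the bounds
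$\rl_i\leq\ru_i$ are $1$-Lipschitz, and any inequality may be absent. Both
implications come from one observation: a solvable equation $x_i=f(x)$ with $f$
$1$-Lipschitz is equivalent to one such pair of inequalities. The proof needs no
injective hull, iteration, compactness or fixed point theorem, and it gives a
retraction onto the set as a composition of $n$ maps, each changing a single
coordinate.
\end{abstract}

\section{Preliminaries}

The aim of this note is a simpler proof of Proposition~\ref{Prop:Main} below,
which is due to Descombes~\cite{Des} and was extended to arbitrary index sets by
Descombes and Pav\'on~\cite{DesP}. In both papers, the necessity of the
inequalities is obtained from Isbell's extremal functions~\cite{Isb} by a
quantitative choice of cones. Their sufficiency is proved first for Lipschitz
constants less than~$1$, by an infinite iteration, and then in general by
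approximation and by passing from balls to the whole set. Here
Lemma~\ref{Lem:Slab} gives necessity at once and reduces sufficiency to a finite
induction. We keep the notation of~\cite{Des} and refer to~\cite{AroP,Lan} for
background, but all that the proof requires is contained in the next two
paragraphs.

Let $\ell_\infty^n$ be $\R^n$ with the maximum norm $\|\cdot\|$, and let
$\ell_\infty^0=\{0\}$. A map into $\ell_\infty^n$ is $1$-Lipschitz precisely when
its components are. A \emph{retraction} onto $Q\subset\ell_\infty^n$ will always
mean a $1$-Lipschitz map $\ell_\infty^n\to Q$ that fixes every point of~$Q$. A
non-empty metric space $X$ is \emph{injective} if each $1$-Lipschitz map into $X$
from a subset $A$ of a metric space $B$ extends to a $1$-Lipschitz map on~$B$.

It is standard that \emph{a non-empty set $Q\subset\ell_\infty^n$ is injective if
and only if there is a retraction onto it}. Indeed, if $Q$ is injective, extend
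its identity map to $\ell_\infty^n$. Conversely, given a $1$-Lipschitz map
$g\colon A\to Q$ with $\emptyset\neq A\subset B$, extend each component by
McShane's formula $b\mapsto\inf_{a\in A}(g_i(a)+d(a,b))$ and compose with the
retraction. For $A=\emptyset$ take a constant map.

\section{The characterization}

Write $\widehat{x}_i\in\ell_\infty^{n-1}$ for the result of deleting the $i$-th
entry of $x\in\ell_\infty^n$. An \emph{$i$-slab} is a set
\[
\{x\in\ell_\infty^n \mid \rl(\widehat{x}_i)\leq x_i\leq\ru(\widehat{x}_i)\},
\]
where $\rl\leq\ru$ on $\ell_\infty^{n-1}$, the function $\rl$ is real valued and
$1$-Lipschitz or identically $-\infty$, and $\ru$ is real valued and
$1$-Lipschitz or identically $\infty$. An infinite bound stands for an absent
inequality.

In the first lemma, (a)$\Rightarrow$(b) is Lemma~2.1 of~\cite{Des}. The main
point is (c)$\Rightarrow$(a). The estimate behind it, that the sign of
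$f(x)-x_i$ persists along a cone, is familiar from algorithms for fixed points
in the maximum norm; see~\cite{SheS,CLY}.

\begin{Lem}\label{Lem:Slab}
For a non-empty set $S\subset\ell_\infty^n$ and an index $i$, the following are
equivalent.
\begin{enumerate}[\rm(a)]
\item $S$ is an $i$-slab.
\item There is a retraction onto $S$ that changes only the $i$-th coordinate.
\item $S=\{x\mid x_i=f(x)\}$ for some $1$-Lipschitz function
$f\colon\ell_\infty^n\to\R$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a)$\Rightarrow$(b). Replace $x_i$ by
$\min\{\max\{\rl(\widehat{x}_i),x_i\},\ru(\widehat{x}_i)\}$. This is a
$1$-Lipschitz function of $x$, it lies between the two bounds, and it equals
$x_i$ for $x\in S$.

(b)$\Rightarrow$(c). Let $f$ be the $i$-th component of the retraction.

(c)$\Rightarrow$(a). Write points as $(y,t)$, with $y=\widehat{x}_i$ and $t=x_i$,
and define, with values in $[-\infty,\infty]$,
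\[
\ru(y):=\sup\{t\mid t\leq f(y,t)\},\qquad
\rl(y):=\inf\{t\mid t\geq f(y,t)\}.
\]
Suppose that $t\leq f(y,t)$ and $t'\leq t-\|y-y'\|$. Then $(y,t)$ and $(y',t')$
are at distance exactly $t-t'$, so
\begin{equation}\label{Eq:Cone}
f(y',t')\geq f(y,t)-(t-t')\geq t'.
\end{equation}
For $y'=y$ this says that the closed set $\{t\mid t\leq f(y,t)\}$ contains all
numbers below any of its elements. Hence
\[
t\leq f(y,t)\iff t\leq\ru(y).
\]
For $t'=t-\|y-y'\|$, taking the supremum over $t$, it gives
$\ru(y')\geq\ru(y)-\|y-y'\|$. Since $S\neq\emptyset$, we have $\ru>-\infty$ at
some point, so $\ru$ is real valued and $1$-Lipschitz or identically~$\infty$.
Symmetrically,
\[
t\geq f(y,t)\iff t\geq\rl(y),
\]
and $\rl$ is real valued and $1$-Lipschitz or identically $-\infty$. Thus
$S=\{(y,t)\mid\rl(y)\leq t\leq\ru(y)\}$. Finally $\rl\leq\ru$, because a number
$t$ with $\ru(y)<t<\rl(y)$ would be both larger and smaller than $f(y,t)$.
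\end{proof}

Form (c) allows $f$ to depend on $x_i$, so it survives substitution. We can
therefore solve the conditions one after another, as in Gaussian elimination or
in Beki\'c's method for simultaneous fixed point equations~\cite{Bek}.

\begin{Lem}\label{Lem:Suff}
Let $S_i$ be an $i$-slab for $i=1,\ldots,n$. If $Q=S_1\cap\cdots\cap S_n$ is
non-empty, then it is injective.
\end{Lem}

\begin{proof}
Put $Q_0=\ell_\infty^n$ and $Q_k=Q_{k-1}\cap S_k$. We construct inductively a
retraction $\Phi_k$ onto $Q_k$ that changes only the first $k$ coordinates; then
$\Phi_n$ is a retraction onto~$Q$. Let $\Phi_0$ be the identity.

Given $\Phi_{k-1}$, use Lemma~\ref{Lem:Slab} to write $S_k=\{x\mid x_k=f(x)\}$
with $f$ $1$-Lipschitz. As $\Phi_{k-1}$ preserves the $k$-th coordinate,
\[
S:=\Phi_{k-1}^{-1}(S_k)=\{x\mid x_k=f(\Phi_{k-1}(x))\}.
\]
This set contains $Q_k\neq\emptyset$, and $f\circ\Phi_{k-1}$ is $1$-Lipschitz. By
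Lemma~\ref{Lem:Slab} there is a retraction $\varphi_k$ onto $S$ that changes only
the $k$-th coordinate. The map $\Phi_k:=\Phi_{k-1}\circ\varphi_k$ is
$1$-Lipschitz, changes only the first $k$ coordinates, and fixes $Q_k$ pointwise,
since both factors do. Its values lie in
$\Phi_{k-1}(S)\subset Q_{k-1}\cap S_k=Q_k$.
\end{proof}

The retraction obtained is $\varphi_1\circ\cdots\circ\varphi_n$. It differs from
the cyclic iteration of~\cite{Des} in that $\varphi_k$ maps onto a preimage of
$S_k$ rather than onto $S_k$ itself. Take for instance the system $x_1=x_2$,
$x_2=-x_1$, given there as a case in which the iteration diverges. We get
$\varphi_1(x)=(x_2,x_2)$, substitution turns the second equation into $x_2=-x_2$,
and so $\varphi_2(x)=(x_1,0)$ and $\varphi_1\circ\varphi_2=0$.

\begin{Lem}\label{Lem:Nec}
Every injective set $Q\subset\ell_\infty^n$ is an intersection
$S_1\cap\cdots\cap S_n$, where $S_i$ is an $i$-slab.
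\end{Lem}

\begin{proof}
Let $\pi=(\pi_1,\ldots,\pi_n)$ be a retraction onto $Q$. Then $Q$ is the fixed
point set of $\pi$, that is, the intersection of the sets
$S_i:=\{x\mid x_i=\pi_i(x)\}$. Each $S_i$ contains $Q\neq\emptyset$, so it is an
$i$-slab by Lemma~\ref{Lem:Slab}.
\end{proof}

Lemmas~\ref{Lem:Suff} and~\ref{Lem:Nec} are the two implications of the theorem.

\begin{Prop}[Descombes~\cite{Des}]\label{Prop:Main}
Let $Q\subset\ell_\infty^n$ be non-empty. Then $Q$ is injective if and only if
there are $1$-Lipschitz functions $\rl_i,\ru_i\colon\ell_\infty^{n-1}\to\R$ with
$\rl_i\leq\ru_i$ such that
\[
Q=\{x\in\ell_\infty^n\mid
\rl_i(\widehat{x}_i)\leq x_i\leq\ru_i(\widehat{x}_i)\text{ for }i=1,\ldots,n\},
\]
where any of the $2n$ inequalities may be omitted.\qed
\end{Prop}

We end with two remarks, on which nothing above depends.

\begin{Rem}
By Lemma~\ref{Lem:Slab}, the sets in Proposition~\ref{Prop:Main} are exactly the
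non-empty fixed point sets of $1$-Lipschitz self-maps of $\ell_\infty^n$. That
such fixed point sets are $1$-Lipschitz retracts is classical, in every
finite-dimensional normed space; see Bruck~\cite{Bru}. In this language,
Lemma~\ref{Lem:Suff} is a direct proof of that fact for the maximum norm.
\end{Rem}

\begin{Rem}
The proofs of Lemmas~\ref{Lem:Slab} and~\ref{Lem:Nec} apply unchanged to the
space $\ell_\infty(I)$ of bounded functions on any set $I$. The induction in
Lemma~\ref{Lem:Suff} needs $I$ to be finite. To recover the full theorem
of~\cite{DesP}, one can replace it by a standard argument (compare~\cite{Bai})
resting on two known results. First, a non-empty metric space is injective if and
only if every family of closed balls $B(q_\alpha,s_\alpha)$ with
$d(q_\alpha,q_\beta)\leq s_\alpha+s_\beta$ has a common point~\cite{AroP}.
Second, every $1$-Lipschitz self-map of a bounded injective space has a fixed
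point~\cite{Sin,Soa,Bai}.

Let $Q\neq\emptyset$ be the intersection of $i$-slabs $\{x\mid x_i=f_i(x)\}$,
$i\in I$. For $q\in Q$ we have $|f_i(x)-q_i|\leq\|x-q\|$. Hence
$T:=(f_i)_{i\in I}$ is a $1$-Lipschitz self-map of $\ell_\infty(I)$, with fixed
point set $Q$, that sends each closed ball centred in $Q$ into itself. Take a
non-empty family of such balls with
$\|q_\alpha-q_\beta\|\leq s_\alpha+s_\beta$. Their intersection $K$ is a
non-empty bounded product of closed intervals, hence injective, and
$T(K)\subset K$. So $T$ has a fixed point in $K$. This point lies in $Q$ and in
all the balls, which shows that $Q$ is injective.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AroP} N.~Aronszajn and P.~Panitchpakdi, \emph{Extension of uniformly
continuous transformations and hyperconvex metric spaces}, Pacific J. Math.
\textbf{6} (1956), 405--439.

\bibitem{Bai} J.-B.~Baillon, \emph{Nonexpansive mapping and hyperconvex spaces},
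Contemp. Math. \textbf{72} (1988), 11--19.

\bibitem{Bek} H.~Beki\'c, \emph{Definable operations in general algebras, and the
theory of automata and flowcharts}, in: Programming Languages and Their
Definition, Lecture Notes in Comput. Sci. \textbf{177}, Springer, 1984, 30--55.

\bibitem{Bru} R.~E.~Bruck, \emph{Properties of fixed-point sets of nonexpansive
mappings in Banach spaces}, Trans. Amer. Math. Soc. \textbf{179} (1973),
251--262.

\bibitem{CLY} X.~Chen, Y.~Li and M.~Yannakakis, \emph{Computing a fixed point of
contraction maps in polynomial queries}, arXiv:2403.19911 (2024).

\bibitem{Des} D.~Descombes, \emph{A characterization of injective subsets in
$\ell_\infty^n$}, arXiv:1510.04181 (2015).

\bibitem{DesP} D.~Descombes and M.~Pav\'on, \emph{Injective subsets of
$l_\infty(I)$}, Adv. Math. \textbf{317} (2017), 91--107. We refer to the version
arXiv:1511.04761.

\bibitem{Isb} J.~R.~Isbell, \emph{Six theorems about injective metric spaces},
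Comment. Math. Helv. \textbf{39} (1964), 65--76.

\bibitem{Lan} U.~Lang, \emph{Injective hulls of certain discrete metric spaces
and groups}, J. Topol. Anal. \textbf{5} (2013), 297--331.

\bibitem{SheS} S.~Shellman and K.~Sikorski, \emph{A recursive algorithm for the
infinity-norm fixed point problem}, J. Complexity \textbf{19} (2003), 799--834.

\bibitem{Sin} R.~C.~Sine, \emph{On nonlinear contraction semigroups in sup norm
spaces}, Nonlinear Anal. \textbf{3} (1979), 885--890.

\bibitem{Soa} P.~M.~Soardi, \emph{Existence of fixed points of nonexpansive
mappings in certain Banach lattices}, Proc. Amer. Math. Soc. \textbf{73} (1979),
25--29.

\end{thebibliography}

\end{document}
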